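\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}

\title{Parry Powers of Perron Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A real number $\beta>1$ is a {\it Parry number} if the greedy expansion of $1$ in base $\beta$ is finite or eventually periodic. The {\it Parry spectrum} of a Perron number $\beta$, introduced by Hare and Hichri, is the set of $k$ for which $\beta^k$ is a Parry number. It is finite unless $\beta$ is a Pisot or Salem number. We prove that every finite set of positive integers is a Parry spectrum. We also prove the conjecture of Hare and Hichri that the numbers with spectrum $\{1\}$ are dense in $(1,\infty)$. Finally, we prove their two conjectures on the roots of $x^m-x-1$ and $x^m-x^{m-1}-1$ in every degree beyond the range that they checked by computer.
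\end{abstract}

\section{Introduction}
Given a real number $\beta>1$, set $t_0=1$, and for $j\ge1$ set
\[
d_j=\lfloor \beta t_{j-1}\rfloor,\qquad t_j=\beta t_{j-1}-d_j .
\]
We call $d_1d_2\ldots$ the {\it expansion of $1$} in base $\beta$. We say that $\beta$ is a {\it Parry number} if the $t_j$ take finitely many values, and a {\it simple} Parry number if they are eventually $0$. A {\it Perron number} is a real algebraic integer $\beta>1$ whose other conjugates all have modulus less than $\beta$. For such a number, define
\[
\Spec(\beta)=\{k\ge1:\beta^k\text{ is a Parry number}\}.
\]
The {\it Parry order} of $\beta$ is the supremum of this set, taken to be $0$ if the set is empty. We write $\cH_n$ for the set of Perron numbers of Parry order $n$.

For example, the expansion of $1$ in base $\phi=(1+\sqrt5)/2$ is $1100\ldots$. Every power of $\phi$ is a Parry number, since every Pisot number is one \cite{Be,Sch}. On the other hand, the remaining conjugates of a Parry number have modulus at most $\phi$, by a theorem of Solomyak \cite{So} and of Flatto, Lagarias and Poonen \cite{FLP}. Thus $\Spec(4+\sqrt2)$ is empty.

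The problem of recognizing Parry numbers algebraically has been open since the work of Parry \cite{Pa}. Hare and Hichri \cite{HH} introduced the spectrum and the order to study how the property behaves under powers. Using a result of Akiyama and Hichri \cite{AH}, they showed that $\Spec(\beta)$ is infinite precisely when $\beta$ is a Pisot or Salem number. They also found cubic numbers of arbitrarily large finite order, and they computed some rather irregular spectra. For instance, the Perron root of $x^{13}-x^{12}-x^{11}-x^{10}+1$ has spectrum
\[
\{1,2,3,4,5,7,8,9,10,11,14,15,17,19,21,22,24,31,47\}.
\]
Our main result says that finite spectra obey no rules at all.

\begin{thm}\label{T-Spec}
For every finite set $S$ of positive integers, there are infinitely many Perron numbers $\beta$ with $\Spec(\beta)=S$. They can be chosen to have a common degree, and so that $\beta^k$ is a simple Parry number for each $k\in S$.
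\end{thm}

Taking $S=\{1,n\}$ and $S=\{n\}$ gives the following statement, which is proposed on numerical evidence in \cite{HH}.

\begin{cor}
For every $n\ge2$, the set $\cH_n$ contains infinitely many Parry numbers and infinitely many non-Parry numbers.
\end{cor}

The numbers that we construct for Theorem~\ref{T-Spec} are large, and one can also ask what happens in a prescribed interval. It is shown in \cite{HH} that $\cH_0$ is dense, and it is conjectured there that $\cH_1$ is dense as well. We prove this conjecture.

\begin{thm}\label{T-Den}
The set $\cH_1$ is dense in $(1,\infty)$. More precisely, every open interval in $(1,\infty)$ contains a simple Parry number $\beta$ such that no $\beta^k$ with $k\ge2$ is a Parry number.
\end{thm}

Lastly, we consider two specific families. Let $\beta_m>1$ and $\theta_m>1$ be the positive roots of $x^m-x-1$ and $x^m-x^{m-1}-1$, respectively. Akiyama \cite{A} proved that $\beta_m$ is not a Parry number for $m\ge4$, while $\theta_m$ is always a simple Parry number. Hare and Hichri conjectured that $\Spec(\beta_m)=\emptyset$ for $m\ge4$ and that $\Spec(\theta_m)=\{1\}$ for $m\ge6$. They report a computer verification of both conjectures for $m\le100$. We have not repeated that computation, but we prove all of the remaining cases.

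\begin{thm}\label{T-Tri}
If $m>100$, then $\Spec(\beta_m)=\emptyset$ and $\Spec(\theta_m)=\{1\}$.
\end{thm}

In Section~\ref{S-Good} we give tests for the Parry property that survive small movements of the conjugates. We prove Theorem~\ref{T-Spec} in Section~\ref{S-Spec}, Theorem~\ref{T-Den} in Section~\ref{S-Den}, and Theorem~\ref{T-Tri} in Section~\ref{S-Tri}. Some open problems are collected in Section~\ref{S-Con}.

\section{Good and Bad Polynomials}\label{S-Good}
Let $R(x)=1+r_1x+\cdots+r_mx^m$ be a real polynomial of degree $m$, and put $r_j=0$ for $j>m$. Starting from $z_0=t_0=1$, define
\begin{equation}\label{E-Walk}
z_j=-\lfloor r_1z_{j-1}+\cdots+r_jz_0\rfloor,\qquad t_j=z_j+r_1z_{j-1}+\cdots+r_jz_0 .
\end{equation}
If $\beta>1$ is an algebraic integer whose other conjugates are $\gamma_1,\ldots,\gamma_m$, we write $R_\beta(x)=\prod_i(1-\gamma_ix)$.

The next lemma is standard. Part (a) is the correspondence between $\beta$-expansions and shift radix systems \cite{ABBPT}, and part (b) underlies the results of \cite{FLP,Pa,So}.

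\begin{lem}\label{L-Basic}
Let $\beta>1$ be an algebraic integer.
\begin{itemize}
\item[(a)] For $R=R_\beta$, the numbers $t_j$ in \eqref{E-Walk} are those defined in the introduction.
\item[(b)] If $\beta$ is a Parry number and $\xi$ is a zero of $R_\beta$ with $|\xi|<1$, then $\sum_{j\ge1}d_j\xi^j=1$ and $\sum_{j\ge0}t_j\xi^j=0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $T(x)=\sum t_jx^j$, with $t_j$ as in the introduction. Then
\begin{equation}\label{E-T}
(1-\beta x)T(x)=1-\sum_{j\ge1}d_jx^j .
\end{equation}
The polynomial $(1-\beta x)R_\beta(x)$ has integer coefficients and constant term $1$. Hence $T/R_\beta$ is a power series $\sum z_jx^j$ with integer coefficients and $z_0=1$. Comparing coefficients and using $0\le t_j<1$ for $j\ge1$ gives \eqref{E-Walk}.

For (b), apply the embedding that sends $\beta$ to $1/\xi$ to the identity
\[
\beta^{-n}t_n=1-\sum_{j\le n}d_j\beta^{-j}.
\]
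The $t_n$ have only finitely many images, so the left side tends to $0$. This gives the first equation. The second follows from \eqref{E-T}, since $\beta\xi\ne1$.
\end{proof}

Define
\[
\Omega=\Big\{\xi\in\mathbb{C}:\ |\xi|<1,\ \ \sum_{j\ge1}\max(0,-\re\xi^j)<1\Big\}.
\]
This set is open, and it contains both the interval $[0,1)$ and the disc $|\xi|<1/2$. We say that $R$ is {\it good} if $0<r_j<1$ for $1\le j\le m$. We say that $R$ is {\it bad} if it has a zero in $\Omega$, or if it has a zero $\xi$ with $|\xi|<1$ such that, for some $N$,
\begin{equation}\label{E-Bad}
t_1,\ldots,t_N>0\qquad\text{and}\qquad\Big|\sum_{j=0}^Nt_j\xi^j\Big|>\frac{|\xi|^{N+1}}{1-|\xi|}.
\end{equation}
These two forms of badness are versions of the tests of Solomyak \cite{So} and Akiyama \cite{A}, respectively.

\begin{lem}\label{L-Test}
If $R_\beta$ is good, then $\beta$ is a simple Parry number. If $R_\beta$ is bad, then $\beta$ is not a Parry number. Among polynomials of a given degree with constant term $1$, being good and being bad are open conditions.
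\end{lem}
\begin{proof}
If $R_\beta$ is good, then \eqref{E-Walk} gives $z_j=0$ and $t_j=r_j$ for all $j\ge1$. In particular $t_{m+1}=0$.

Since $t_0=1$ and $0\le t_j\le 1$, we have $\re\sum t_j\xi^j>0$ for $\xi\in\Omega$, and $\sum t_j\xi^j\ne0$ whenever \eqref{E-Bad} holds. The second claim now follows from Lemma~\ref{L-Basic}(b).

For the last claim, note that $t_1,\ldots,t_N>0$ means that none of the first $N$ quantities rounded in \eqref{E-Walk} is an integer. Thus $z_1,\ldots,z_N$ are locally constant and $t_1,\ldots,t_N$ are continuous near such an $R$. The zeros of $R$ also vary continuously.
\end{proof}

To deal with powers we use the Graeffe transform. If $R(x)=\prod(1-\gamma_ix)$, define $R^{[k]}(x)=\prod(1-\gamma_i^kx)$. Equivalently,
\begin{equation}\label{E-Graeffe}
R^{[k]}(x^k)=\prod_{\omega^k=1}R(\omega x).
\end{equation}
The map $R\mapsto R^{[k]}$ is multiplicative and continuous, and it preserves degrees. If $\beta$ is a Perron number, then $\beta^k$ differs from every $\gamma_i^k$. Hence $\beta^k$ has the same degree as $\beta$, and $R_{\beta^k}=R_\beta^{[k]}$.

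Our next lemma, in the spirit of \cite{So}, lets us work with arbitrary real coefficients.

\begin{lem}\label{L-Approx}
Every real polynomial $R$ of degree $m$ with $R(0)=1$ is a limit of polynomials $R_\beta$, where $\beta\to\infty$ through Perron numbers of degree $m+1$.
\end{lem}
\begin{proof}
Put $r_0=1$. For a large integer $q$, choose integers $a_j\equiv2\pmod4$ with $|a_j-qr_j|\le2$, and let $P_q(x)=1-\sum_{j=0}^ma_jx^{j+1}$. The reversal of $P_q$ is monic, and it is irreducible by Eisenstein's criterion. As $q\to\infty$ we have $-P_q(x)/q\to xR(x)$. Thus $m$ of the zeros of $P_q$ tend to the zeros of $R$, and the last one tends to $0$. This last zero is positive, since $P_q(0)=1$ and $P_q(2/q)\to-1$. We take $\beta$ to be its reciprocal.
\end{proof}

\section{The Spectrum Theorem}\label{S-Spec}
We want a polynomial $R$ such that $R^{[k]}$ is good for $k\in S$ and bad for all other $k$. We first arrange that the early coefficients of $R^{[k]}$ vanish for $k\le\max S$. The sign of a tiny perturbation then decides which way \eqref{E-Walk} rounds, and we show that these signs can be chosen independently.

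Fix $n\ge1$ and a prime $p>n$, and let $\Phi(x)=1+x+\cdots+x^{p-1}$. For $\lambda>0$ and $g=\gcd(j,k)$, the definition gives $(1-\lambda x^j)^{[k]}=(1-\lambda^{k/g}x^{j/g})^g$. Applying this to the numerator and denominator of $\Phi(y)=(1-y^p)/(1-y)$, we find
\begin{equation}\label{E-Phi}
\Phi(\lambda x^j)^{[k]}=\Phi(\lambda^{k/g}x^{j/g})^g\qquad\text{for }k\le n.
\end{equation}

We call a polynomial {\it full} if all of its coefficients, from the constant term to the leading term, are positive. We need a variant of the classical theorem of Poincar\'e and P\'olya on positive multiples \cite{Po}.

\begin{lem}\label{L-Polya}
Let $G$ be a polynomial that is positive on $[0,\infty)$, and let $k\ge1$. If $c$ is sufficiently large, then $G(x)\Phi(cx/M)^{kM}$ is full for all sufficiently large $M$.
\end{lem}
\begin{proof}
Write $G(x)=\sum_{i=0}^Dg_ix^i$ with $g_D>0$, and put $v=kc$. With $u=j/v$, the coefficient of $x^j$ in $G(x)e^{vx}$ is
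\[
\frac{v^j}{j!}\sum_{i=0}^Dg_i\prod_{l=0}^{i-1}\Big(u-\frac lv\Big)=\frac{v^j}{j!}\Big(G(u)+O_G\big((1+u)^D/v\big)\Big).
\]
The ratio $G(u)/(1+u)^D$ is bounded away from $0$ on $[0,\infty)$. Thus all of these coefficients are positive once $c$ is large. Fix such a $c$.

Choose $0<\delta<1$ with $\delta\sum_{i<D}|g_i|<g_D$, and choose an integer $J>v/\delta$. Write $\Phi(cx/M)^{kM}=\sum b_jx^j$. For each fixed $j$ we have $b_j\to v^j/j!$ as $M\to\infty$. Hence for large $M$ we have $b_J\le\delta b_{J-1}$, and the coefficients of $x^j$ in $G(x)\Phi(cx/M)^{kM}$ are positive for $j\le J+D$.

A product of full polynomials with log-concave coefficients again has log-concave coefficients \cite{Ho}. Therefore $b_{j+1}\le\delta b_j$ for all $j\ge J$. For $j$ between $J+D$ and the degree of the product, we conclude that
\[
\sum_{i=0}^Dg_ib_{j-i}\ge b_{j-D}\Big(g_D-\delta\sum_{i<D}|g_i|\Big)>0.\qedhere
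\]
\end{proof}

We can apply this at chosen values of $k$ while barely changing the linear coefficient at the others.

\begin{lem}\label{L-Signs}
Let $S\subseteq\{1,\ldots,n\}$ be nonempty. Let $G$ be a real polynomial with $G(0)=1$ such that $G^{[k]}$ has no positive zero for any $k\in S$. Then there are real multiples $F_M$ of $G$, with $F_M(0)=1$ and $\deg F_M\to\infty$, such that the following holds.
\begin{itemize}
\item[(a)] If $k\in S$, then $F_M^{[k]}$ is full for all large $M$.
\item[(b)] If $k\le n$ and $k\notin S$, then the coefficient of $x$ in $F_M^{[k]}$ tends to the coefficient of $x$ in $G^{[k]}$.
\end{itemize}
\end{lem}
\begin{proof}
Take $c$ large enough for Lemma~\ref{L-Polya} to apply to $G^{[k]}$ and $k$ for each $k\in S$. Define
\[
F_M(x)=G(x)\prod_{j\in S}\Phi(cx^j/M)^M .
\]
Let $k\in S$. By \eqref{E-Phi}, the factor $G$ and the factor with $j=k$ contribute $G^{[k]}(x)\Phi(cx/M)^{kM}$ to $F_M^{[k]}$. For large $M$ this is full and has degree at least $n$. The rest of $F_M^{[k]}$ is a product of polynomials $\Phi(\lambda x^i)$ with $\lambda>0$ and $i\le n$, and multiplying by these keeps it full.

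Now let $k\le n$ with $k\notin S$. By \eqref{E-Phi}, the factor indexed by $j$ affects the coefficient of $x$ only when $j\mid k$, in which case it adds $jM(c/M)^{k/j}$. This tends to $0$ because $k/j\ge2$.
\end{proof}

The following substitution makes coefficients small while retaining zeros inside the unit disc.

\begin{lem}\label{L-Spread}
Let $Q$ be a multiple of $n!$, let $\Lambda>0$, and define
\[
C(x)=\frac{\Lambda}{L}\sum_{l=L}^{2L-1}x^{Ql+1}.
\]
Let $B$ be a real polynomial with $B(0)=1$ such that $B^{[k]}$ has non-negative coefficients for all $k\le n$, and put $V(x)=B(C(x))$. Then for $k\le n$ we have $V^{[k]}\equiv1\pmod{x^{QL+1}}$. Moreover, the non-constant coefficients of $V^{[k]}$ are non-negative, and they are uniformly $O(1/L)$ as $L\to\infty$.
\end{lem}
\begin{proof}
If $\omega^k=1$, then $C(\omega x)=\omega C(x)$. Thus \eqref{E-Graeffe} gives
\[
V^{[k]}(x^k)=B^{[k]}\big(C(x)^k\big).
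\]
The polynomial $C^k$ is divisible by $x^{k(QL+1)}$, and for $i\ge1$ each coefficient of $C^i$ lies in $[0,\Lambda^i/L]$. The result follows.
\end{proof}

We now have everything that we need for our main result.

\begin{proof}[Proof of Theorem~\ref{T-Spec}]
If $S$ is empty, then the numbers $q+\sqrt2$ for integers $q\ge4$ work by Lemma~\ref{L-Test}. Otherwise let $n=\max S$. We build $R$ as a product of three factors.

The first factor supplies a suitable zero inside the unit disc. Let
\[
f(s)=\frac{e^{-s}-e^{-2s}}{s}.
\]
As $s$ moves from $10$ to $10+7i$, the argument of $f(s)$ decreases by more than $2\pi$. Hence there is a point $s$ on this segment and a number $\Lambda>0$ with $\Lambda f(s)=e^{2\pi i/p}$. Note that $|s|<13$.

By \eqref{E-Phi}, we may apply Lemma~\ref{L-Spread} with $B=\Phi$, $Q=n!$ and this $\Lambda$. Call the resulting polynomial $V_1$, and put $N=QL$. As $L\to\infty$, the Riemann sums $C(e^{-w/N})$ converge to $\Lambda f(w)$ locally uniformly in $w$. By Hurwitz's theorem, $V_1$ has a zero $\xi=e^{-(s+o(1))/N}$. For each $k\le n$ we then have
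\[
\frac1N\Big|\sum_{j=0}^N\xi^{kj}\Big|\to\frac{|1-e^{-ks}|}{k|s|}>\frac1{14k},\qquad
\frac1N\cdot\frac{|\xi|^{k(N+1)}}{1-|\xi|^k}\to\frac{e^{-10k}}{10k}.
\]
We can therefore fix $L$ so that $|\xi|<1$, and so that for all $k\le n$ the non-constant coefficients of $V_1^{[k]}$ are at most $1/2$ and
\begin{equation}\label{E-Key}
\Big|\sum_{j=0}^N\xi^{kj}\Big|>\frac{|\xi|^{k(N+1)}}{1-|\xi|^k}.
\end{equation}
Fix also $K>n$ with $|\xi|^K<1/2$.

The second factor deals with $n<k\le K$. Let $\zeta_k=e^{2\pi i/k}$ and
\[
G_2(x)=\prod_{n<k\le K}(1-\zeta_kx)(1-\overline{\zeta_k}x).
\]
We have $\zeta_k^j\ne1$ for $1\le j\le n<k$, so $G_2^{[j]}$ has no positive zero for $j\le n$. Lemma~\ref{L-Signs}, applied to the set $\{1,\ldots,n\}$, gives a multiple $B_2$ of $G_2$ with $B_2^{[j]}$ full for all $j\le n$. Apply Lemma~\ref{L-Spread} to $B_2$ with $Q=K!$, $\Lambda=2$ and a large new value $L_2$ of $L$. Call the resulting polynomials $C_2$ and $V_2$.

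Since $C_2(0)=0$ and $C_2(1)=2$, we have $C_2(y)=1$ for some $0<y<1$. For $n<k\le K$ this gives $C_2(y\zeta_k)=\zeta_k$, and so $V_2(y\zeta_k)=0$. Thus $V_2^{[k]}$ has the zero $y^k\in\Omega$.

Put $U=V_1V_2$. For $k\le n$, each non-constant coefficient of $U^{[k]}$ is at most $1/2+V_1^{[k]}(1)\cdot O(1/L_2)$. We fix $L_2$ so large that, for all $k\le n$, these coefficients lie in $[0,1)$ and
\begin{equation}\label{E-Gap}
U^{[k]}\equiv1\pmod{x^{N+1}}.
\end{equation}

The third factor selects $S$. Let $G(x)=(1-e^{i/n}x)(1-e^{-i/n}x)$. For $k\le n$, the polynomial $G^{[k]}(x)=1-2\cos(k/n)x+x^2$ has no real zero and has a negative linear coefficient. By Lemma~\ref{L-Signs}, there is a polynomial $F$ with $F(0)=1$ and $\deg F\ge\deg U$ such that $F^{[k]}$ is full for $k\in S$ and has a negative linear coefficient for the other $k\le n$. For small $\ep>0$, define
\[
R(x)=U(x)F(\ep x),\qquad\text{so that}\qquad R^{[k]}(x)=U^{[k]}(x)F^{[k]}(\ep^kx).
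\]

First consider $k\in S$. The polynomial $U^{[k]}$ has non-negative coefficients, and its first and last coefficients are positive. Since $\deg F\ge\deg U$, it follows that $R^{[k]}$ is full. As $\ep\to0$, its coefficients tend to those of $U^{[k]}$. Hence $R^{[k]}$ is good for small $\ep$.

Next consider $k\le n$ with $k\notin S$, and let $r_j$ denote the coefficients of $R^{[k]}$. By \eqref{E-Gap}, we have $r_1=-a\ep^k$ for some fixed $a>0$, and $r_j=O(\ep^{2k})$ for $2\le j\le N$. For small $\ep$ this gives $-1<r_1+\cdots+r_j<0$ for $1\le j\le N$. By induction, \eqref{E-Walk} yields
\[
z_j=1,\qquad t_j=1+r_1+\cdots+r_j\qquad(1\le j\le N).
\]
These $t_j$ are positive and tend to $1$ as $\ep\to0$. By \eqref{E-Key}, the zero $\xi^k$ of $R^{[k]}$ satisfies \eqref{E-Bad} for small $\ep$. Hence $R^{[k]}$ is bad.

Finally, $R^{[k]}$ is bad for $n<k\le K$ because it vanishes at $y^k$.

Fix a suitable $\ep$, and approximate $R$ by polynomials $R_\beta$ as in Lemma~\ref{L-Approx}. By Lemma~\ref{L-Test}, once the approximation is close enough, $R_\beta^{[k]}$ is good for $k\in S$ and bad for all other $k\le K$. Moreover, $R_\beta$ has a zero $\xi'$ with $|\xi'|^K<1/2$, so $R_\beta^{[k]}$ is also bad for every $k>K$. Since $R_{\beta^k}=R_\beta^{[k]}$, the theorem follows from Lemma~\ref{L-Test}.
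\end{proof}

\section{Density}\label{S-Den}
Lemma~\ref{L-Approx} is of no use in a bounded interval, so here we choose the digits directly. We rely on two results of Parry \cite{Pa}. First, the simple Parry numbers are dense in $(1,\infty)$. Second, a sequence of non-negative integers other than $100\ldots$ is the expansion of $1$ in some base if each of its proper shifts is lexicographically smaller than it. When this expansion is finite, we call $1-\sum d_jx^j$ a {\it digit polynomial}. Its unique positive zero is $1/\beta$. As $d_1\ge1$, the triangle inequality shows that its other zeros have larger modulus, so $\beta$ is a Perron number.

\begin{lem}\label{L-Extend}
Let $A_0$ be a digit polynomial of degree $\ell$. Let $E$ be a finite set of integers greater than $2\ell$, any two of which differ by at least $\ell$. Then $A_0(x)-\sum_{e\in E}x^e$ is a digit polynomial.
\end{lem}
\begin{proof}
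Let $w=d_1\ldots d_\ell$ be the word of digits of $A_0$. If we shift the new sequence by $i<\ell$ places, it begins with $d_{i+1}\ldots d_\ell0^i$. This is smaller than $w$, since it is the expansion of $t_i<1$ in the original base. If we shift by $i\ge\ell$ places, the first $\ell$ digits have sum at most $1$. This word is again smaller than $w$, since $d_1\ge1$ and $d_1+\cdots+d_\ell\ge2$.
\end{proof}

We also need to know that the zeros we create are conjugate to one another. A polynomial $h$ is {\it reciprocal} if $x^{\deg h}h(1/x)=\pm h(x)$. The following is a special case of a theorem of Schinzel, in the form given by Filaseta, Ford and Konyagin \cite{FFK}.

\begin{lem}[\cite{FFK}]\label{L-Schinzel}
Let $A\in\Z[x]$ be non-constant with $A(0)\ne0$. If $q$ is a sufficiently large prime, then $x^q-A(x)$ has at most one irreducible factor that is not reciprocal.
\end{lem}

The exceptions in the general theorem require that $A$ be a $q$th power or that $4\mid q$. Neither can happen for a prime $q>\deg A$.

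\begin{proof}[Proof of Theorem~\ref{T-Den}]
Let $0<x_1<x_2<1$. We will find a suitable $\beta$ with $x_1<1/\beta<x_2$. Start with a digit polynomial $A_0$ whose positive zero lies in $(x_1,x_2)$. We subtract monomials from it in four stages, always with exponents large enough and far enough apart for Lemma~\ref{L-Extend} to apply. We also take the exponents large enough that the value at $x_1$ stays positive. The value at $x_2$ stays negative, so the positive zero remains in $(x_1,x_2)$.

First subtract enough even powers of $x$ to obtain a polynomial $A_1$ with $A_1(-1)<0$. Fix $0<y<1$ with $A_1(-y)<0$, and fix $K\ge2$ with $y^K<1/2$. From now on we also take the exponents large enough that the value at $-y$ stays negative. All later polynomials then have a zero in $(-y,0)$.

Second, let $Q=K!$. Modulo $x^Q-1$ we have $1-A_1\equiv\sum_{r=0}^{Q-1}c_rx^r$ for some integers $c_r$. Let $c=\max c_r$. For each $r$, subtract $c-c_r$ monomials whose exponents are congruent to $r$ modulo $Q$. The resulting polynomial $A_2$ satisfies $1-A_2\equiv c(1+x+\cdots+x^{Q-1})$. Hence $A_2(\zeta_k)=1$ for $2\le k\le K$, where again $\zeta_k=e^{2\pi i/k}$.

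Third, let $A_3(x)=A_2(x)-x^N-x^{2N}$, where $N$ is a large multiple of $Q$. For $2\le k\le K$ and bounded $s$ we have
\[
A_3(\zeta_ke^{-s/N})=1-e^{-s}-e^{-2s}+O(1/N).
\]
The main term has a simple zero at $s=\log\phi$. By Rouch\'e's theorem, $A_3$ has a zero $\xi_k=\zeta_ke^{-s/N}$ with $s=\log\phi+O(1/N)$. For large $N$, the number $\xi_k^k=e^{-ks/N}$ has modulus at most $e^{-1/(2N)}$ and argument $O(N^{-2})$. Thus there is a constant $\delta>0$ with $\re\xi_k^{kj}\ge0$ for $j\le\delta N^2$, and
\[
\sum_{j\ge1}\max(0,-\re\xi_k^{kj})\le\sum_{j>\delta N^2}e^{-j/(2N)}\to0.
\]
Fix $N$ so that, for $2\le k\le K$, we have $\xi_k^k\in\Omega$ and $\xi_k\notin[0,\infty)$.

Fourth, let $A_4(x)=A_3(x)-x^q$ for a large prime $q$, and let $\beta$ be the corresponding simple Parry number. By Hurwitz's theorem, $A_4$ has zeros $\xi_k'\notin[0,\infty)$ near $\xi_k$ with $(\xi_k')^k\in\Omega$. It also has a zero $\xi\in(-y,0)$.

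The zeros $1/\beta,\xi,\xi_2',\ldots,\xi_K'$ all lie in a disc $|x|\le y'<1$ that does not depend on $q$. For large $q$ we have $|x^q|>|A_3(x)|$ whenever $|x|\ge1/y'$. Hence none of these zeros belongs to a reciprocal factor of $A_4$. By Lemma~\ref{L-Schinzel} they are all conjugate, so $\xi$ and the $\xi_k'$ are zeros of $R_\beta$.

It follows that $R_\beta^{[k]}$ has a zero in $\Omega$ for every $k\ge2$, namely $(\xi_k')^k$ if $k\le K$ and $\xi^k$ if $k>K$. By Lemma~\ref{L-Test}, $\Spec(\beta)=\{1\}$.
\end{proof}

\section{Trinomials}\label{S-Tri}
In a small base the nonzero digits are far apart, and this restricts where the conjugates can lie. Both halves of Theorem~\ref{T-Tri} come from the following inequality.

\begin{lem}\label{L-Sparse}
Let $1<b<2$ be a Parry number and put $\eta=1-1/b$. If $\Gamma$ is a conjugate of $b$ with $|\Gamma|=b^\rho$ and $0<\rho<1$, then
\[
|\Gamma-1|\le\frac{\eta^\rho}{1-\eta^\rho}.
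\]
\end{lem}
\begin{proof}
All digits are $0$ or $1$, and $d_1=1$. Let the other nonzero digits be in positions $n_1+1<n_2+1<\cdots$. Put $u_i=b^{-n_i}$, with $u_i=0$ once the digits run out. Then $b-1=\sum u_i$. Lemma~\ref{L-Basic}(b) gives $\Gamma-1=\sum\Gamma^{-n_i}$, so $|\Gamma-1|\le\sum u_i^\rho$.

Let $v_i=\sum_{l>i}u_l$. If $u_i>0$, then $v_i=u_it_{n_i+1}$ and $t_{n_i+1}=bt_{n_i}-1<b-1$. Thus in all cases $v_i\le(b-1)(v_{i-1}-v_i)$, that is, $v_i\le\eta v_{i-1}$. Since $v_0=\eta/(1-\eta)$, we obtain $v_i\le\sum_{l>i}\eta^l$ for all $i\ge0$.

Put $w_0=0$ and $w_i=\rho\eta^{i(\rho-1)}$ for $i\ge1$, so that $w_i$ is increasing. By concavity, $u_i^\rho\le\eta^{i\rho}+w_i(u_i-\eta^i)$. Moreover,
\[
\sum_{i\ge1}w_iu_i=\sum_{i\ge0}(w_{i+1}-w_i)v_i\le\sum_{i\ge0}(w_{i+1}-w_i)\sum_{l>i}\eta^l=\sum_{i\ge1}w_i\eta^i<\infty.
\]
We conclude that $\sum u_i^\rho\le\sum_{i\ge1}\eta^{i\rho}$, as desired.
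\end{proof}

We will use Selmer's theorem \cite{Se} that $x^m-x-1$ is irreducible, and that $x^m-x^{m-1}-1$ is irreducible apart from a possible factor $x^2-x+1$. We will also use the bound $\phi$ on the conjugates of a Parry number \cite{FLP,So}.

\begin{proof}[Proof of Theorem~\ref{T-Tri} for $\beta_m$]
Write $\beta=\beta_m$. Since $m>100$ we have $\beta<1.007$. From $\beta^m=\beta+1$ we get $0.693<m\log\beta<0.697$ and $\beta-1<0.71/m$.

For each $\alpha\in[0,\pi/2]$ there is a unique $r>1$ such that $\gamma=re^{i\alpha}$ satisfies $|\gamma|^m=|\gamma+1|$, and $r$ depends continuously on $\alpha$. As $0\le\arg(\gamma+1)\le\alpha$, we have $m\alpha-\arg(\gamma+1)=2\pi$ for some $\alpha\in[2\pi/m,2\pi/(m-1)]$. The corresponding $\gamma$ is a conjugate of $\beta$. Write $\gamma=\beta^{\rho+i\tau}$, where $0<\rho<1$ and $\tau=\alpha/\log\beta\in(9,9.2)$. Since $|\gamma+1|>2\cos(\alpha/2)$, we have
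\[
1-\rho=\frac{\log(\beta+1)-\log|\gamma+1|}{\log(\beta+1)}\le\frac{(\beta-1)/2+\alpha^2/6}{\log2}<\frac1m.
\]

Suppose that $b=\beta^k$ is a Parry number, and put $\lambda=\log b$ and $\Gamma=\gamma^k$. From $|\Gamma|\le\phi$ we get $\lambda<0.487$. Hence $b<2$ and $\lambda\tau/2<2.25$. Since $\sin x\ge x/3$ on $[0,2.25]$,
\[
|\Gamma-1|\ge2\sin(\lambda\tau/2)>3\lambda.
\]
On the other hand, $\eta=1-1/b$ satisfies $1/(2m)<\eta<\min(\lambda,0.386)$. Thus $\eta^\rho\le(2m)^{1/m}\eta\le1.06\eta$, and Lemma~\ref{L-Sparse} gives $|\Gamma-1|\le1.06\lambda/0.59<2\lambda$. This is a contradiction.
\end{proof}

The second family takes more care, since $\theta_m$ itself is a Parry number.

\begin{proof}[Proof of Theorem~\ref{T-Tri} for $\theta_m$]
Write $\theta=\theta_m$. Its digit polynomial is $1-x-x^m$, so $1\in\Spec(\theta)$. Put $\kappa=\theta-1$, $a=\log\theta$ and $W=\log(1/\kappa)$. The equation $\theta^{m-1}\kappa=1$ and the assumption $m>100$ give
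\[
\kappa<0.035,\qquad a<0.0345,\qquad W=(m-1)a>3.35.
\]

We first locate a conjugate. For $0.8\le\rho\le1$, let $\gamma=\theta^\rho e^{i\alpha}$ be the point in the closed upper half-plane with $|\gamma-1|=\kappa^\rho$. Then $|\gamma^{m-1}(\gamma-1)|=1$ and
\begin{equation}\label{E-Cos}
\kappa^{2\rho}=(\theta^\rho-1)^2+4\theta^\rho\sin^2(\alpha/2).
\end{equation}
The quantity $(m-1)\alpha+\arg(\gamma-1)$ is continuous in $\rho$ and vanishes at $\rho=1$. At $\rho=0.8$ we have $\theta^\rho-1\le0.8\kappa$ and $\kappa^\rho>1.95\kappa$. This gives $\arg(\gamma-1)>\pi/3$, and by \eqref{E-Cos} also $\alpha>1.7\kappa$. So at $\rho=0.8$ our quantity exceeds $1.7W+\pi/3>2\pi$. Fix $\rho\in(0.8,1)$ at which it equals $2\pi$. Then $\gamma$ is a conjugate of $\theta$.

Write $\gamma=e^{a\sigma}$ with $\sigma=\rho+i\tau$, and put $\mu=1-\rho$. We have $\tau=\alpha/a\le2\pi/W$, so $\tau^2<3.52$. Also $|\sigma|>1$, because $e^{a|\sigma|}-1\ge|\gamma-1|>e^a-1$.

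The left side of \eqref{E-Cos} is $\kappa^2e^{2\mu W}$. Hence $e^{2\mu W}\le1+\theta\tau^2<4.7$, which implies $e^{2\mu W}-1\le4.8\mu W$. Using \eqref{E-Cos} again, this time with $\theta^\rho-1\ge\kappa(1-\theta\mu)$, $\kappa/a<1.02$ and $\alpha<0.07$, we find $\tau^2\le1.05(e^{2\mu W}-1+2.07\mu)$. Altogether,
\begin{equation}\label{E-Sigma}
0\le 1-\re\sigma^2\le2\mu+\tau^2\le6.3\mu W.
\end{equation}

Suppose that $b=\theta^k$ is a Parry number with $k\ge2$. Put $\lambda=ka$ and $\eta=1-1/b\le\lambda$. From $|\gamma^k|\le\phi$ we get $\lambda<0.602$, so $b<2$ and $\eta<0.453$. We will estimate
\[
\psi(u)=\log|e^{u\sigma}-1|-\rho\log(e^u-1)
\]
at $u=\lambda$ from both sides.

For the upper bound, let $J(\eta)=\log(1/\eta)/(\eta^{-0.8}-1)$, which is increasing in $\eta$. The derivative of $x\mapsto\log(1-\eta^x)$ is at most $J(\eta)$ for $x\ge0.8$. Hence Lemma~\ref{L-Sparse} gives
\begin{equation}\label{E-Upper}
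\psi(\lambda)\le\mu\lambda+\log(1-\eta)-\log(1-\eta^\rho)\le\mu\big(\lambda+J(\eta)\big).
\end{equation}

For the lower bound, we use the expansion
\[
\frac{w}{1-e^{-w}}=1+\frac w2+\sum_{j\ge1}\frac{2w^2}{w^2+4\pi^2j^2}.
\]
Let $a\le u\le\lambda$ and $x_j=u^2/(4\pi^2j^2)<0.0092$. Then
\begin{align*}
u\psi'(u)&=\mu+2\sum_{j\ge1}\Big(\re\frac{x_j\sigma^2}{1+x_j\sigma^2}-\frac{\rho x_j}{1+x_j}\Big)\\
&\ge\mu+2\sum_{j\ge1}\frac{x_j}{1+x_j}\cdot\frac{\re\sigma^2-1+x_j(|\sigma|^4-\re\sigma^2)}{|1+x_j\sigma^2|^2},
\end{align*}
where in the second line we replaced $\rho x_j$ by $x_j$. We have $|\sigma|^4\ge\re\sigma^2$ and $|1+x_j\sigma^2|^{-2}\le1.07$, while $2\sum x_j=u^2/12$. By \eqref{E-Sigma}, it follows that $u\psi'(u)\ge\mu(1-0.57Wu^2)$. Since $\psi(a)=0$, integrating gives
\begin{equation}\label{E-Lower}
\psi(\lambda)\ge\mu(\log k-0.29W\lambda^2).
\end{equation}

Now $W\le\log(1/a)=\log k+\log(1/\lambda)$, and $0.29\lambda^2\log(1/\lambda)<0.054$. Combining \eqref{E-Upper} and \eqref{E-Lower}, we obtain
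\begin{equation}\label{E-Final}
(1-0.29\lambda^2)\log k\le0.054+\lambda+J(\eta).
\end{equation}
We apply this three times. Since $J(0.453)<0.9$, it first gives $\log k<1.75$, so $k\le5$. Then $\eta\le\lambda<0.173$ and $J(\eta)<0.58$, so \eqref{E-Final} gives $\log k<0.82$ and $k=2$. Then $\eta\le\lambda<0.069$ and $J(\eta)<0.36$, so \eqref{E-Final} gives $\log2<0.49$, which is false.
\end{proof}

\section{Concluding Remarks}\label{S-Con}
In the proof of Theorem~\ref{T-Den} we prescribed the digits of $\beta$ itself. One can prescribe the digits of $\beta^n$ in the same way, but its $n$th root then need not be a Perron number. Thus the following remains open.

\begin{quest}
Is $\cH_n$ dense in $(1,\infty)$ for any $n\ge2$?
\end{quest}

The degrees produced in Section~\ref{S-Spec} are enormous, and we have made no attempt to reduce them.

\begin{prob}
Estimate the least $D(n)$ such that every subset of $\{1,\ldots,n\}$ is the spectrum of a Perron number of degree at most $D(n)$.
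\end{prob}

All of our tests for failing to be a Parry number need a second conjugate outside the unit circle. They therefore say nothing about the infinite spectra, for which the main question goes back to Schmidt \cite{Sch}.

\begin{quest}
Does the spectrum of every Salem number consist of all positive integers?
\end{quest}

\end{document}
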